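\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\core}{\operatorname{core}}

\title{Finding $k$-cores in parallel in graphs without large clique minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-core of a graph is what remains after vertices of degree less than $k$ are deleted for as long as possible. This cascade is the standard model of unraveling in a network. It can simulate an arbitrary Boolean circuit, so computing its outcome is P-complete, even for $k=3$ and bounded degree (Anderson and Mayr, 1984). Fast parallel algorithms are known for graphs of bounded treewidth.

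We show that a cascade can be inherently sequential only if the network contains a large clique minor. We prove the following.
\begin{itemize}
\item The $k$-core of an $n$-vertex $K_h$-minor-free graph can be computed deterministically in parallel time $h^{\Oh(1)}\log^4 n$ with $n^{h^{\Oh(1)}}$ processors. Hence the problem is in NC on every minor-closed class except the class of all graphs, where it is P-complete.
\item The $k$-core can be computed in space $(h\log n)^{\Oh(1)}$. The dependence on $h$ has to be polynomial, unless every problem in P can be solved in space $n^{o(1)}$.
\item The same bounds hold for cascades with arbitrary monotone local rules. In particular, the monotone circuit value problem and Horn satisfiability are in NC whenever a fixed minor is excluded.
\end{itemize}
The algorithm needs no embedding of the graph, and the graph minor structure theorem is used only in its analysis.
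\end{abstract}

\section{Introduction}

For a graph $G$ and an integer $k$, the $k$-core of $G$ is its largest induced subgraph of minimum degree at least $k$. It describes the final state of a network whose users leave as soon as fewer than $k$ of their friends are present~\cite{BKLRS}. One departure may cause another, and the chain of departures can be long. For example, with $k=2$ a path on $n$ vertices loses only its two ends in each round, and needs about $n/2$ rounds to disappear. Of course, the outcome on a path can be predicted without waiting for all these rounds. We ask for which networks such a shortcut exists.

\begin{center}
\fbox{\begin{minipage}{0.9\linewidth}
\textsc{$k$-Core}\\[2pt]
\emph{Input:} A simple undirected graph $G$ and an integer $k$.\\
\emph{Task:} Compute the vertex set of the $k$-core of $G$.
\end{minipage}}
\end{center}

Anderson and Mayr~\cite{AM} proved that membership in the $k$-core is P-complete for every $k\ge 3$. Thus there is no shortcut in general, unless $\mathrm{P}=\NC$. Controlling the cascade is hard as well. In \textsc{Edge $k$-Core}, introduced by Chitnis and Talmon~\cite{CT}, one adds at most $b$ edges in order to obtain a $k$-core with at least $p$ vertices. This problem is NP-hard already on $2$-degenerate graphs, while Fomin, Sagunov and Simonov~\cite{FSS} gave efficient algorithms for forests, for bounded vertex cover, and for bounded treewidth and $k$. Their work is our starting point. It leads to a basic question: \emph{which kind of sparsity prevents a cascade from carrying out general computation?}

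Bounded degree does not, as the P-completeness holds for maximum degree $k+1$. Bounded treewidth does. Both facts can be found in the recent paper of Couto and Fernandes~\cite{CF}, which leaves the question open already for planar graphs.

\smallskip\noindent\textbf{Our results.}
We answer the question in terms of the largest clique minor of the network.

\smallskip\noindent\emph{Excluded minors.}
Our main result (Theorem~\ref{thm:main}) computes the $k$-core of a $K_h$-minor-free graph, for a given $h$, in
\[
\text{parallel time } h^{\Oh(1)}\log^4 n \quad\text{with}\quad n^{h^{\Oh(1)}} \text{ processors.}
\]
This classifies \textsc{$k$-Core} on all minor-closed classes (Corollary~\ref{cor:dichotomy}). The exponent in the number of processors is large, so the interest of the result is theoretical.

\smallskip\noindent\emph{Arbitrary graphs.}
Since the dependence on $h$ is polynomial, the theorem remains meaningful when $h$ grows with $n$. It gives an algorithm using space $(h\log n)^{\Oh(1)}$ (Corollary~\ref{cor:space}). In the other direction, every graph with a $K_h$ minor can host any monotone circuit with $h$ gates of degree at most three. In this sense the largest clique minor measures, up to a polynomial and logarithmic factors, how much sequential computation a network can perform.

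\smallskip\noindent\emph{Arbitrary monotone rules.}
Each vertex may follow its own monotone rule. This covers anchored cores, threshold models of influence, monotone circuits with or without feedback, and Horn formulas (Corollary~\ref{cor:applications}).

\smallskip\noindent\emph{Techniques.}
We do not simulate the cascade. Instead we assemble the surviving set from simple pieces (Section~\ref{sec:atoms}). The survivors may induce a graph of large treewidth. However, if the departed vertices form a connected set avoiding a few exceptional vertices, then the survivors have a tree decomposition whose bags consist essentially of a few paths of a spanning tree that is \emph{fixed in advance} (Section~\ref{sec:paths}). A general cascade reduces to $\Oh(\log n)$ rounds of connected ones (Section~\ref{sec:algorithm}).

Clique-sums cause a further difficulty. Parts of the graph hidden behind small separators have their own exceptional vertices and must be solved recursively. We do not know which of the many overlapping separators are the right ones, and we can afford to recurse only once. Theorem~\ref{thm:carve}, which holds in every graph, finds in parallel a single family of disjoint parts that serves all small separators at once, with polynomial loss.

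\smallskip\noindent\textbf{Related work.}
The closest earlier results concern acyclic monotone circuits. Planar ones can be evaluated in NC by the work of Yang~\cite{Yang} and of Delcher and Kosaraju~\cite{DK}. Limaye, Mahajan and Sarma~\cite{LMS} extended this to circuits given with an embedding in the torus. Datta and Gupta~\cite{DG} treated higher genus when the inputs lie on few faces. Our reduction to connected cascades is analogous to the reduction to a single input face in the planar algorithms, and it is analyzed like Bor\r{u}vka's spanning tree algorithm. Couto and Fernandes~\cite{CF} combine anchored cores in parallel along a path decomposition of small width.

Several tools are adapted from other work. Bags that are unions of a few given sets come from the hypertree decompositions of Gottlob, Leone and Scarcello~\cite{GLS}, and the balancing in Section~\ref{sec:atoms} goes back to Ruzzo~\cite{Ruzzo}. Decompositions of embedded graphs into tree paths are due to Lipton and Tarjan~\cite{LT} and Eppstein~\cite{Eppstein}. We treat surfaces and vortices following Grohe~\cite{Grohe} and Dujmovi\'c, Morin and Wood~\cite{DMW}. The set in Theorem~\ref{thm:carve} is a variant of the unbreakable bags of Cygan et al.~\cite{CLPPS}, and Anand et al.~\cite{ALLLS} construct such bags sequentially by carving off many parts at a time. The polynomial dependence on $h$ relies on the structure theorem of Gorsky, Seweryn and Wiederrecht~\cite{GSW}.

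\section{Preliminaries}\label{sec:prelim}

Let $G$ be a graph with vertex set $V$ and $n=|V|$. For $X\subseteq V$, we write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. Sets $X$ and $Y$ \emph{touch} if $X\cap N[Y]\neq\emptyset$. A nonempty set $X$ is \emph{connected} if $G[X]$ is, and the \emph{components} of $X$ are the vertex sets of the components of $G[X]$. A \emph{root path} of a rooted tree is the vertex set of a path from some vertex to the root. Logarithms are binary.

A tree decomposition is written $(T,\beta)$, where $\beta(x)$ is the bag of the node $x$. We use three standard facts. The nodes whose bags meet a given connected set form a subtree. Every clique is contained in a bag. There is a bag whose deletion leaves only components with at most $n/2$ vertices.

\begin{definition}[System]
A \emph{system} on $G$ assigns to every vertex $v$ a \emph{rule} $\mathcal{R}_v$, which is a possibly empty family of subsets of $N(v)$ closed under taking supersets within $N(v)$. A set $X\subseteq V$ \emph{supports} $v$ if $X\cap N(v)\in\mathcal{R}_v$. The set of \emph{deficient} vertices of $X$ is
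\[
\Def(X)=\{v\in X : X \text{ does not support } v\}.
\]
\end{definition}

\begin{definition}[Stable sets and the core]
A set $X$ is \emph{$B$-stable} if $\Def(X)\subseteq B$, and \emph{stable} if $\Def(X)=\emptyset$. A union of $B$-stable sets is $B$-stable, so every set $X$ has a largest $B$-stable subset, denoted by $\sh(X,B)$. The \emph{core} of the system is $\sh(V,\emptyset)$.
\end{definition}

Thus $\sh(X,B)$ is the result of shaving $X$ while the vertices of $B$ are not allowed to leave; it contains $X\cap B$. If every rule consists of the sets of size at least $k$, then the core is the $k$-core.

\begin{lemma}\label{lem:source}
Every component of $X\setminus\sh(X,B)$ contains a vertex of $\Def(X)\setminus B$.
\end{lemma}
\begin{proof}
Let $Q$ be such a component. It is disjoint from $B$. Each vertex of $Q$ has the same neighbors in $\sh(X,B)\cup Q$ as in $X$. If $Q$ avoided $\Def(X)$, then $\sh(X,B)\cup Q$ would be $B$-stable, contradicting maximality.
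\end{proof}

Our model is the deterministic CRCW PRAM; see~\cite{GHR}. Vertex sets are stored as bit vectors. With polynomially many processors, unions, intersections and inclusion tests take constant time. Cardinalities, components, spanning forests and all paths of a forest take logarithmic time. We assume that a system is given so that a rule can be evaluated in time $\Oh(\log n)$ with $n^{\Oh(1)}$ processors, which is true for thresholds. We also need the following.

\begin{proposition}[\cite{Luby}]\label{prop:mis}
A maximal independent set of a graph with $N$ vertices can be found deterministically in time $\Oh(\log^2 N)$ with $N^{\Oh(1)}$ processors.
\end{proposition}

\begin{definition}[Pocket]
A \emph{$t$-pocket} of $G$ is a connected set $D$ with $|D|\le n/2$ and $|N(D)|\le t$.
\end{definition}

The $t$-pockets are the components of size at most $n/2$ of the graphs $G-S$ with $|S|\le t$. Hence there are $n^{\Oh(t)}$ of them, and they are easy to list in parallel.

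\section{Growing from atoms}\label{sec:atoms}

In this section we show that the core can be found quickly if it has a tree decomposition whose bags are composed of a few known sets. The decomposition itself need not be known, and its bags may be large.

\begin{lemma}\label{lem:atoms}
Suppose we are given a system on $G$, an integer $c\ge1$, and a family of $\mu\ge 2$ subsets of $V$, called \emph{atoms}. In time $\Oh(\log^2 n+c\log\mu)$ with $(n\mu)^{\Oh(c)}$ processors one can compute a stable set with the following property. If $U$ is the core, and $G[U]$ has a tree decomposition in which every bag is a union of at most $c$ atoms, then the computed set is $U$.
\end{lemma}
\begin{proof}
Let $\mathcal{B}$ and $\mathcal{S}$ be the families of unions of at most $2c$ and at most $3c$ atoms, respectively. Both contain $\emptyset$. For $B\in\mathcal{B}$ and $S\in\mathcal{S}$, put $M_0(B)=B$ and
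\begin{align*}
Y_j(S)&=S\cup\bigcup\{M_j(B') : B'\in\mathcal{B},\ B'\subseteq S\},\\
M_{j+1}(B)&=M_j(B)\cup\bigcup\{Y_j(S') : S'\in\mathcal{S},\ Y_j(S')\text{ is $B$-stable}\}.
\end{align*}
The output is $M_r(\emptyset)$ for $r=2\lceil\log n\rceil+1$. Once the families are listed, each of the $r$ rounds takes time $\Oh(\log n)$. By induction, $M_j(B)$ is $B$-stable and $Y_j(S)$ is $S$-stable. In particular, the output is stable and is contained in $U$.

Let $(T,\beta)$ be a decomposition as in the statement. After discarding bags that are contained in adjacent bags, $T$ has at most $n$ nodes. For a subtree $R$ of $T$, let $\partial R$ be the set of nodes outside $R$ with a neighbor in $R$, and put
\[
V_R=\bigcup_{x\in R}\beta(x),\qquad B_R=\bigcup_{x\in\partial R}\beta(x).
\]
Say that $R$ is \emph{done at time $j$} if $|\partial R|\le2$ and $V_R\subseteq M_j(B_R)$.

\begin{claim}\label{cl:done}
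Let $|\partial R|\le 2$ and $x\in R$. If all components of $R-x$ are done at time $j$, then $R$ is done at time $j+1$.
\end{claim}
\begin{proof}
Let $S=B_R\cup\beta(x)\in\mathcal{S}$. Every component $R'$ of $R-x$ satisfies $B_{R'}\subseteq S$, so $V_R\subseteq Y_j(S)$. Consider $v\in S\setminus B_R$. It lies in $\beta(x)$ and in no bag of $\partial R$, so all nodes whose bags contain $v$ belong to $R$. Hence $N(v)\cap U\subseteq V_R\subseteq Y_j(S)$. Since $U$ supports $v$, so does $Y_j(S)$. Thus the $S$-stable set $Y_j(S)$ is in fact $B_R$-stable, and it is included in $M_{j+1}(B_R)$.
\end{proof}

We show by induction on $i$ that every subtree $R$ with $|\partial R|\le2$ and at most $2^i$ nodes is done at time $2i+1$. For $i=0$ this is immediate from Claim~\ref{cl:done}. For $i>0$, choose $z\in R$ such that the components of $R-z$ have at most $2^{i-1}$ nodes. If $|\partial R|\le1$, each of them has at most two outside neighbors, so $R$ is done already at time $2i$.

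If $|\partial R|=2$, let $x$ be the node closest to $z$ on the path joining the two nodes of $\partial R$. Then $x\in R$, and every component of $R-x$ has at most two outside neighbors. A component not containing $z$ has at most $2^{i-1}$ nodes. The component containing $z$, if there is one, has $x$ as its only outside neighbor. All of them are therefore done at time $2i$, and $R$ is done at time $2i+1$.

Taking $R=T$ gives $U\subseteq M_r(\emptyset)$.
\end{proof}

\section{Covering by paths}\label{sec:paths}

This section provides the decompositions required by Lemma~\ref{lem:atoms}. It is important that the next theorem holds for \emph{every} spanning tree, because we will apply it to a tree that depends on the unknown outcome of the cascade.

\begin{theorem}\label{thm:paths}
There is a polynomial $t=t(h)$ such that every $K_h$-minor-free graph $G$ has a set $Z$ of at most $t$ vertices with the following property. For every component $G'$ of $G-Z$ and every rooted spanning tree $F$ of $G'$, there is a tree decomposition of $G'$ in which each bag is the union of at most $t$ root paths of $F$ and at most one $t$-pocket of $G$.
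\end{theorem}

We first recall the structure theorem. A graph $\Gamma$ is \emph{$a$-nearly embeddable} if $\Gamma=\Gamma_0\cup\Gamma_1\cup\dots\cup\Gamma_s$ with $s\le a$, where $\Gamma_0$ is embedded in a surface of Euler genus at most $a$, and the \emph{vortices} $\Gamma_1,\dots,\Gamma_s$ are pairwise vertex-disjoint and satisfy the following.
\begin{itemize}
\item The vortices are assigned pairwise disjoint closed discs in the surface. The disc of $\Gamma_i$ meets $\Gamma_0$ exactly in the vertices of $\Gamma_0\cap\Gamma_i$, and these lie on its boundary. We call them \emph{attachments}.
\item If $u_1,\dots,u_\ell$ are the attachments of $\Gamma_i$ in their order around the disc, then $\Gamma_i$ has a path decomposition $W_1,\dots,W_\ell$ of width at most $a$ with $u_j\in W_j$ for all $j$.
\end{itemize}
The \emph{torso} of a node $x$ of a tree decomposition is obtained from $G[\beta(x)]$ by making $\beta(x)\cap\beta(y)$ a clique for every neighbor $y$ of $x$. The following theorem is due to Robertson and Seymour, and the polynomial bound to Gorsky, Seweryn and Wiederrecht.

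\begin{proposition}[\cite{RS,GSW}]\label{prop:gmst}
There is a polynomial $a=a(h)$ such that every $K_h$-minor-free graph has a tree decomposition in which adjacent bags share at most $a$ vertices, and every torso becomes $a$-nearly embeddable after the deletion of at most $a$ vertices.
\end{proposition}

The next lemma is known, but it is usually stated for breadth-first search trees~\cite{Eppstein,DMW}. We include the proof for an arbitrary tree.

\begin{lemma}\label{lem:surface}
Let $F$ be a rooted spanning tree of a connected graph of Euler genus $g$. Then the graph has a tree decomposition in which every bag is a union of at most $2g+3$ root paths of $F$.
\end{lemma}
\begin{proof}
Assume the graph has an edge, and take a cellular embedding of Euler genus $g$. Put a new vertex in every face, join it to all corners of the face, and attach it to $F$ as a leaf. Parallel edges are allowed here, and the new vertices are deleted from the bags at the end. Now every face has at most three vertices.

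The duals of the edges outside $F$ form a connected graph on all faces, since a tree does not separate the surface. Let $T$ be a spanning tree of this graph. By Euler's formula, exactly $g$ edges are neither in $F$ nor dual to an edge of $T$. Call them \emph{extra}. The bag of a face is the union of the root paths of its vertices and of the ends of all extra edges. Clearly, every edge lies in a bag.

Let $F_v$ be the subtree of $F$ formed by $v$ and its descendants. If $v$ is the root, or $F_v$ contains an end of an extra edge, then $v$ is in all bags. Otherwise $v$ is in the bags of exactly the faces incident with $F_v$. The boundary of a thin neighborhood of $F_v$ is a closed curve visiting exactly these faces. It crosses the edge from $v$ to its parent once, and every other edge it crosses is dual to an edge of $T$. Hence these faces induce a connected subgraph of $T$.
\end{proof}

\begin{lemma}\label{lem:vortex}
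Let $\Gamma$ be $a$-nearly embeddable, and let $F$ be a rooted tree that is a subgraph of $\Gamma$. Then $\Gamma[V(F)]$ has a tree decomposition in which every bag is covered by at most $(6a+3)(a+2)$ root paths of $F$.
\end{lemma}
\begin{proof}
Start with the subgraph of $\Gamma_0$ induced by $V(F)\cap V(\Gamma_0)$ together with all attachments. For each vortex, add the edges $u_ju_{j+1}$ between consecutive attachments. Add a vertex $r$ adjacent to all attachments, and to the root of $F$ if that root is in $\Gamma_0$. Call the resulting graph $\Sigma$. To embed it, draw a copy of $r$ inside each disc and one next to the root of $F$, and identify the copies using at most $a$ handles. Thus $\Sigma$ has Euler genus at most $3a$.

Define a spanning tree of $\Sigma$ rooted at $r$ as follows. All neighbors of $r$ are its children. Any other vertex belongs to no vortex, so the edge to its parent in $F$ is in $\Sigma$, and it keeps this parent. A root path of this tree contains at most one attachment, and its vertices in $V(F)$ lie on one root path of $F$.

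Lemma~\ref{lem:surface} gives a tree decomposition of $\Sigma$ with at most $6a+3$ such paths per bag. Replace every attachment $u_j$ in a bag by the set $W_j$, and then delete all vertices outside $V(F)$. Every edge of $\Gamma[V(F)]$ lies in a bag, because $u_j\in W_j$ and each edge of a vortex lies in some $W_j$. For a vertex $v$ of a vortex, the set $\{u_j : v\in W_j\}$ is connected in $\Sigma$, so the nodes whose bags contain $v$ form a subtree. Thus we have a tree decomposition of $\Gamma[V(F)]$. Each of the $6a+3$ paths contributes a part of one root path of $F$ and at most $a+1$ further vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Put $t=(6a+3)(a+2)+1$. In the decomposition of Proposition~\ref{prop:gmst}, choose a node $x$ such that all components of $G-\beta(x)$ have at most $n/2$ vertices. Call these components \emph{branches}. The neighborhood of a branch is contained in the intersection of $\beta(x)$ with an adjacent bag. So every branch is a $t$-pocket, and its neighborhood is a clique in the torso of $x$. Let $Z$ be a set of at most $a$ vertices whose deletion turns this torso into an $a$-nearly embeddable graph $\Gamma$.

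Fix $G'$ and $F$, and let $W=V(G')\cap\beta(x)$. Every branch is contained in $G'$ or disjoint from it. If $W=\emptyset$, then $G'$ is a branch and one bag suffices. Otherwise we define a rooted tree $F'$ on $W$. The parent of a vertex is its nearest proper $F$-ancestor in $W$, if it has one. These two vertices are adjacent in $G$ or are neighbors of the same branch, so they are adjacent in $\Gamma$. The vertices left without a parent form a clique of $\Gamma$: either the root of $F$ is the only one, or all of them are neighbors of the branch containing that root. Choose one of them, $\rho$, as the root of $F'$, and make the others its children.

Every root path of $F'$ is contained in a root path of $F$ together with $\rho$. By Lemma~\ref{lem:vortex}, $\Gamma[W]$ has a tree decomposition whose bags are each covered by at most $t$ root paths of $F$. For every branch $D$ in $G'$, the clique $N(D)\setminus Z$ lies in some bag. Attach to this bag a leaf with the bag $D\cup(N(D)\setminus Z)$. This gives a tree decomposition of $G'$.

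Finally, add to every bag all $F$-ancestors of its vertices. A vertex now belongs to exactly those bags that previously met its subtree in $F$. This subtree is connected in $G'$, so we still have a tree decomposition. A bag covered by at most $t$ root paths becomes a union of at most $t$ root paths. The leaf bag of $D$ becomes the union of $D$ and the root paths of the at most $a$ vertices of $N(D)\setminus Z$.
\end{proof}

\section{Small separators}\label{sec:separators}

We would like to solve the pockets of Theorem~\ref{thm:paths} recursively. However, we do not know which pockets they are, and pockets can overlap heavily. In this section we find disjoint pockets that cover all but a few vertices of \emph{every} pocket. No minor needs to be excluded for this.

\begin{theorem}\label{thm:carve}
Given a graph $G$ and an integer $t\ge1$, one can compute in time $\Oh(t^4\log^3 n)$ with $n^{\Oh(t)}$ processors a set $A\subseteq V$ such that
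\begin{enumerate}
\item[(a)] every component of $G-A$ is a $t$-pocket, and
\item[(b)] every $t$-pocket contains at most $24t^3$ vertices of $A$.
\end{enumerate}
\end{theorem}
\begin{proof}
We say pocket for $t$-pocket and write $f(X)=|N(X)|$. For all sets $X$ and $P$,
\begin{equation}\label{eq:posi}
f(X\setminus N[P])+f(P\setminus N[X])\le f(X)+f(P).
\end{equation}
Indeed, $N(X\setminus N[P])\subseteq (N(X)\setminus P)\cup(N(P)\cap X)$. Adding the resulting bound to the symmetric one gives \eqref{eq:posi}.

We start with $A=V$, which satisfies (a), and improve $A$ in rounds. At the beginning of a round, let $w(X)=|X\cap A|$, and let $m$ be the maximum of $w(D)$ over all pockets $D$, or $0$ if there are none. If $m\le24t^3$, we stop. Otherwise put
\[
\tau=\frac{m}{4t}>6t^2 .
\]
Call a set $P$ \emph{firm} if every $P'\subseteq P$ with $f(P')<f(P)$ satisfies $w(P\setminus P')\ge\tau$.

\begin{claim}\label{cl:firm}
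Let $P$ be firm.
\begin{enumerate}
\item[(i)] If $w(P\cap N[X])<\tau$, then $f(X\setminus N[P])\le f(X)$.
\item[(ii)] If a connected set $D\not\subseteq P$ touches $P$ and $w(P\cap D)<\tau$, then $P$ meets $N(D)$.
\end{enumerate}
\end{claim}
\begin{proof}
In (i), firmness gives $f(P\setminus N[X])\ge f(P)$, and we apply \eqref{eq:posi}. In (ii), $D$ contains a vertex of $N(P)$. If $P\cap N(D)=\emptyset$, then $N(P\setminus D)\subseteq N(P)\setminus D$. Hence $f(P\setminus D)<f(P)$, contradicting firmness.
\end{proof}

\textbf{One round.}
We build a family $\mathcal{Q}$ of firm sets, no two of which touch, in $t+1$ steps. Initially $\mathcal{Q}=\emptyset$. In each step, every pocket $D$ computes
\[
D^-=D\setminus\bigcup_{P\in\mathcal{Q}}N[P].
\]
If $f(D^-)\le t$ and $w(D^-)>\tau t$, then $D$ \emph{proposes} a set $P\subseteq D^-$ that maximizes $w(P)-\tau f(P)$. Comparing $P$ with $D^-$ shows that $P\ne\emptyset$ and $f(P)\le t$. Comparing $P$ with its subsets shows that it is firm. To find a maximizer it suffices to try, for every $S$ with $|S|\le t$, the union of all components of $G-S$ contained in $D^-$.

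By Proposition~\ref{prop:mis}, we select a maximal family of proposals no two of which touch, and add it to $\mathcal{Q}$. No proposal touches an earlier member of $\mathcal{Q}$. After the last step we replace $A$ by
\[
A'=\Bigl(A\setminus\bigcup_{P\in\mathcal{Q}}P\Bigr)\cup\bigcup_{P\in\mathcal{Q}}N(P).
\]
Note that $A'$ is disjoint from all members of $\mathcal{Q}$.

\textbf{Property (a) is preserved.}
Let $C'$ be a component of $G-A'$. If it meets some $P\in\mathcal{Q}$, then it is a component of $P$. Since $f(P)\le t$ and $P$ lies in a pocket, $C'$ is a pocket. Otherwise $C'$ is a component of $C^-=C\setminus\bigcup_{P\in\mathcal{Q}}N[P]$ for some component $C$ of $G-A$. Every $X\subseteq C$ with $f(X)\le t$ satisfies $w(N[X])\le t<\tau$. Removing the sets $N[P]$ from $C$ one at a time and using Claim~\ref{cl:firm}(i), we obtain $f(C^-)\le t$. So $C'$ is again a pocket.

\textbf{Progress.}
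We show that every pocket $D$ satisfies
\begin{equation}\label{eq:progress}
|D\cap A'|\le m-\tau/2 .
\end{equation}
This is trivial if $D$ lies in a member of $\mathcal{Q}$, so assume it does not. Call a member $P$ touching $D$ \emph{deep} if $w(P\cap D)\ge\tau-t$, and \emph{shallow} otherwise. By Claim~\ref{cl:firm}(ii), every shallow member meets $N(D)$. The members are disjoint, so at most $t$ of them are shallow. Each member touching $D$ adds at most $t$ vertices to $D\cap A'$. Therefore, if there are $d$ deep members,
\[
|D\cap A'|\le w(D)-d(\tau-2t)+t^2 .
\]
Since $\tau>6t^2$ and $\tau\le m/4$, this gives \eqref{eq:progress} when $d\ge1$, and also when $w(D)\le m/2$.

Suppose that $d=0$ and $w(D)>m/2$. If $P$ is shallow and $X\subseteq D$ has $f(X)\le t$, then $w(P\cap N[X])<\tau$. By repeated use of Claim~\ref{cl:firm}(i), we have $f(D^-)\le t$ in every step. Moreover, $w(D\cap N[P])<\tau$ for each of the at most $t$ shallow members, so $w(D^-)>m/2-t\tau=t\tau$. Hence $D$ makes a proposal in every step. By maximality, this proposal touches a member added in the same step, possibly itself. So at least $t+1$ members touch $D$, and all are shallow. This is a contradiction.

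By \eqref{eq:progress}, each round multiplies $m$ by at most $1-1/(8t)$, so there are $\Oh(t\log n)$ rounds. A round has $t+1$ steps, and a step takes time $\Oh(t^2\log^2 n)$ with $n^{\Oh(t)}$ processors.
\end{proof}

\section{Merging cascades}\label{sec:algorithm}

In this section we give the algorithm. We begin with the combinatorial statement that reduces a general cascade to connected ones.

Fix a system on $G$ with core $X^*$, and a set $Z\subseteq V$. Call a set $X$ \emph{admissible} if $X^*\subseteq X$ and $X\cap Z\subseteq X^*$. Such a set supports every vertex of $X^*$, so $\Def(X)\cap Z=\emptyset$. Every set between $X^*$ and $X$ is admissible as well; this includes $\sh(X,B)$ for all $B$.

\begin{definition}[Clusters]
Let $\Delta(X)=\bigl((V\setminus X)\cup\Def(X)\bigr)\setminus Z$. A \emph{cluster} of $X$ is a component of $\Delta(X)$ that meets $\Def(X)$. For a cluster $K$, put
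\[
X_K=\sh(X,\Def(X)\setminus K),\qquad L_K=K\cup(X\setminus X_K).
\]
\end{definition}

In words, $X_K$ is what remains when the cascade is released in $K$ and held back at all other deficient vertices. No subset of $X$ supports a vertex of $\Def(X)$, so $K\cap X_K=\emptyset$. An admissible set without clusters is stable, and hence equals $X^*$.

\begin{lemma}\label{lem:merge}
Let $X$ be an admissible set with $m$ clusters.
\begin{enumerate}
\item[(i)] For every cluster $K$, the set $L_K$ is connected and disjoint from $Z$.
\item[(ii)] For every $B$, the set $\sh(X,B)$ has at most $m$ clusters.
\item[(iii)] If $m\ge1$, then $X'=\bigcap_K X_K$ is admissible and has at most $m/2$ clusters.
\end{enumerate}
\end{lemma}
\begin{proof}
If $X^*\subseteq Y\subseteq X$, then $X\setminus Y$ avoids $Z$, and both $X\setminus Y$ and $\Delta(X)$ are contained in $\Delta(Y)$. In particular, every cluster of $X$ lies in a single component of $\Delta(Y)$.

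(i) By Lemma~\ref{lem:source}, every component of $X\setminus X_K$ meets $K$.

(ii) Let $Y=\sh(X,B)$ and $v\in\Def(Y)$. Either $v\in\Def(X)$, or $v$ has a neighbor in $X\setminus Y$. In the latter case Lemma~\ref{lem:source} joins this neighbor to $\Def(X)$ inside $X\setminus Y$. So every cluster of $Y$ contains a cluster of $X$.

(iii) Clearly $X^*\subseteq X'\subseteq X$. Let $v\in\Def(X')$. Every vertex of $\Def(X)$ lies in some cluster $K$ and is missing from $X_K$, so $v\notin\Def(X)$. Therefore each $X_K$ supports $v$. If $v$ had a neighbor in $X\setminus X_K$ for at most one $K$, then $N(v)\cap X'$ would equal $N(v)\cap X_K$ for some $K$, and $X'$ would support $v$. Hence $v$ has neighbors in $L_K$ and $L_{K'}$ for two distinct clusters $K,K'$. By (i), these sets are connected subsets of $\Delta(X')$. So every cluster of $X'$ contains at least two clusters of $X$.
\end{proof}

\noindent\textbf{High-level description of the algorithm.}
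We compute the set $A$ of Theorem~\ref{thm:carve}, and recursively solve every component of $G-A$ for every state of its neighborhood. We then guess the set $Z$ of Theorem~\ref{thm:paths} and the fate of its vertices, and apply Lemma~\ref{lem:merge} logarithmically many times. Each set $X_K$ is computed by Lemma~\ref{lem:atoms}. Throughout, all deficient vertices are kept inside $A$. This is what allows every phase to reuse the same recursive solutions.

\begin{theorem}\label{thm:main}
Given an integer $h$ and a system on an $n$-vertex $K_h$-minor-free graph $G$, the core can be computed deterministically in time $h^{\Oh(1)}\log^4 n$ with $n^{h^{\Oh(1)}}$ processors. In particular, these bounds hold for \textsc{$k$-Core}.
\end{theorem}
\begin{proof}
Let $t=t(h)$ be as in Theorem~\ref{thm:paths}, and let $X^*$ be the core. Graphs with one vertex are solved directly. Otherwise compute $A$ by Theorem~\ref{thm:carve}. We call the components of $G-A$ \emph{parts}.

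\smallskip\noindent\textbf{Recursive calls.}
For a part $C$ and $S\subseteq A$, let $\core_C(S)$ be the largest $Y\subseteq C$ such that $Y\cup S$ supports all vertices of $Y$. It is the core of a system on $G[C]$, and it depends only on $S\cap N(C)$. We compute it recursively, in parallel for all parts $C$ and all of the at most $2^t$ subsets of $N(C)$. After this we can evaluate
\[
\ext(S)=S\cup\bigcup_{C}\core_C(S)
\]
for any $S\subseteq A$ by table lookup. The map $\ext$ is monotone, and $\ext(S)$ is the largest $A$-stable set whose intersection with $A$ is $S$.

Call $X$ \emph{settled} if $X=\ext(X\cap A)$. A settled set has $\Def(X)\subseteq A$. We claim that
\begin{equation}\label{eq:settled}
\text{if $X$ is settled and $B\subseteq A$, then $\sh(X,B)$ is settled.}
\end{equation}
Indeed, let $Y=\sh(X,B)$ and $Y'=\ext(Y\cap A)$. Since $Y$ is $A$-stable, $Y\subseteq Y'\subseteq\ext(X\cap A)=X$. The vertices of $Y'\setminus Y$ lie outside $A$, so $Y'$ supports them. Hence $Y'$ is $B$-stable, and $Y'=Y$. In particular, $X^*=\sh(\ext(A),\emptyset)$ is settled.

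\smallskip\noindent\textbf{Guessing.}
For every $Z\subseteq V$ with $|Z|\le t$ and every $R\subseteq A$ with $|R|\le t^2$, we run the procedure below in parallel, starting from the settled set $X=\ext(A\setminus R)$. We test each result for stability and output the union of the stable results. Every stable set is contained in $X^*$, so it suffices that one guess produces $X^*$.

The guess we analyze has $Z$ as in Theorem~\ref{thm:paths}. Let $\widehat Z\subseteq A$ consist of $Z\cap A$ and the neighborhoods of all parts that meet $Z$. Then $|\widehat Z|\le t^2$, and we take $R=\widehat Z\setminus X^*$. By monotonicity, $X^*\subseteq X$. The settled sets $X$ and $X^*$ agree on $\widehat Z$, hence on all parts that meet $Z$, and hence on $Z$. So $X$ is admissible.

\smallskip\noindent\textbf{Phases.}
We perform at most $\lfloor\log n\rfloor+1$ phases, stopping when $X$ has no cluster. In a phase we compute $X_K$ for all clusters $K$ in parallel, form $X'=\bigcap_K X_K$, and replace $X$ by $\ext(X'\cap A)$.

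Suppose that $X$ is settled and admissible at the start of a phase. Since $\Def(X)\subseteq A$, every $X_K$ is settled by \eqref{eq:settled}. Thus $\ext(X'\cap A)\subseteq\ext(X_K\cap A)=X_K$ for all $K$, so $\ext(X'\cap A)\subseteq X'$. It follows that $\ext(X'\cap A)=\sh(X',A)$. This set is settled. By Lemma~\ref{lem:merge}(iii) and~(ii), it is admissible and has at most half as many clusters as $X$. After the last phase no cluster is left, and $X=X^*$.

\smallskip\noindent\textbf{Computing $X_K$.}
Let $G'$ be the component of $G-Z$ containing $K$, and let $V'=V(G')$. By Lemma~\ref{lem:merge}(i), $L_K\subseteq V'$. Put $I=(\Delta(X)\cap V')\setminus K$ and
\[
U=V'\setminus L_K=I\cup(X_K\cap V').
\]
Since $X_K=(U\cap X)\cup(X\setminus V')$, it suffices to find $U$. Define an auxiliary system on $G'$ as follows. The vertices of $K$ are never supported, and the vertices of $I$ are always supported. Any other vertex is supported by $Y\subseteq V'$ if and only if it is supported by $(Y\cap X)\cup(X\setminus V')$ in the original system.

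\begin{claim}\label{cl:aux}
The core of the auxiliary system is $U$.
\end{claim}
\begin{proof}
A vertex of $U\setminus I$ lies in $X_K\setminus\Def(X)$, so $X_K$ supports it. Hence $U$ is stable in the auxiliary system. Let $Y\supseteq U$ be the auxiliary core, and let $Y'=(Y\cap X)\cup(X\setminus V')\supseteq X_K$. A vertex of $Y\setminus U$ lies in $L_K\setminus K\subseteq X\setminus X_K$. It is in neither $K$ nor $I$, so $Y'$ supports it in the original system. Thus $Y'=X_K\cup(Y\setminus U)$ is a $(\Def(X)\setminus K)$-stable subset of $X$. The maximality of $X_K$ gives $Y=U$.
\end{proof}

Compute any spanning tree $F$ of $G'$. We use the following $n^{\Oh(t^3)}$ atoms:
\begin{itemize}
\item the vertex sets of all paths in $F$;
\item the sets $D\cap(I\cup\ext(S))$, where $D\subseteq V'$ is a $t$-pocket of $G$, and $S\subseteq A$ has at most $24t^3+t^2$ vertices.
\end{itemize}

\begin{claim}\label{cl:width}
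The graph $G'[U]$ has a tree decomposition in which every bag is a union of at most $t+1$ atoms.
\end{claim}
\begin{proof}
Root $F$ at a vertex $r\in K$. Since $L_K$ is connected, $G[L_K]$ has a spanning tree rooted at $r$. Extend it by giving every vertex of $U$ its parent in $F$. Following parents from any vertex of $U$ leads into $L_K$, so the result is a rooted spanning tree $F^*$ of $G'$. A path towards the root of $F^*$ never leaves $L_K$ after entering it. Hence every root path of $F^*$ meets $U$ in a path of $F$ or not at all.

Apply Theorem~\ref{thm:paths} to $F^*$, and intersect all bags with $U$. It remains to show that $D\cap U=D\cap(I\cup X_K)$ is an atom for every $t$-pocket $D\subseteq V'$. Let $A_D$ consist of $A\cap D$ and the neighborhoods of all parts that meet $D$. Since $X_K$ is settled,
\[
D\cap X_K=D\cap\ext(X_K\cap A_D).
\]
A part meeting $D$ either lies in $D$, and then has all its neighbors in $A\cap N[D]$, or contains a vertex of $N(D)$. Therefore each vertex of $N(D)$ accounts for at most $t$ vertices of $A_D\setminus D$: itself if it is in $A$, and the neighbors of its part otherwise. By Theorem~\ref{thm:carve}(b), $|A_D|\le24t^3+t^2$, as required.
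\end{proof}

By Claims~\ref{cl:aux} and~\ref{cl:width}, Lemma~\ref{lem:atoms} with $c=t+1$ computes $U$. The tree $F^*$ appears only in the analysis.

\smallskip\noindent\textbf{Running time.}
From now on $n$ is the size of the original graph. Every rule in a recursive or auxiliary system is constant, or is an original rule with some arguments fixed. So it can be evaluated in time $\Oh(\log n)$. Apart from the recursion, a call makes one application of Theorem~\ref{thm:carve} and runs $\Oh(\log n)$ phases. In each phase, the applications of Lemma~\ref{lem:atoms} for all guesses and clusters run in parallel. Altogether this takes time $t^{\Oh(1)}\log^3 n$ with $n^{\Oh(t^4)}$ processors.

Parts have at most half of the vertices, so the recursion has depth at most $\log n$. The recursive calls do not depend on the guesses. The parts are disjoint and each is solved at most $2^t$ times, so the graphs at depth $d$ have at most $2^{td}n\le n^{t+1}$ vertices in total. All calls of the same depth run in parallel. The total time is $t^{\Oh(1)}\log^4 n$, and the number of processors is $n^{\Oh(t^4)}$.
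\end{proof}

We close with the consequences announced in the introduction. Every minor-closed class other than the class of all graphs excludes some $K_h$. Together with~\cite{AM}, this gives a complete classification.

\begin{corollary}\label{cor:dichotomy}
Let $\mathcal{G}$ be a minor-closed class. If $\mathcal{G}$ is not the class of all graphs, then \textsc{$k$-Core} on $\mathcal{G}$ is in $\NC$, with $k$ part of the input. Otherwise membership in the $k$-core is $\mathrm{P}$-complete on $\mathcal{G}$ for every $k\ge3$.
\end{corollary}

Running the algorithm for all $k$ in parallel also gives the degeneracy and the core numbers of all vertices. Next, a PRAM computation with time $T$ and $P$ processors can be simulated in space $(T+\log P)^{\Oh(1)}$; see~\cite{GHR}.

\begin{corollary}\label{cor:space}
Given $h$, the core of a system on a $K_h$-minor-free graph can be computed in space $(h\log n)^{\Oh(1)}$.
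\end{corollary}

Every graph is $K_{n+1}$-minor-free. Hence a bound of $h^{o(1)}\log^{\Oh(1)}n$, even for the $3$-core, would put all of P in space $n^{o(1)}$. Moreover, large clique minors are an obstacle in every single graph. A graph with a $K_h$ minor contains a subdivision of each $h$-vertex graph of maximum degree three. Letting the subdivision vertices copy their predecessors, we obtain a system on it that evaluates any monotone circuit with $h$ gates, each incident with at most three wires.

\begin{corollary}\label{cor:applications}
For every fixed $h$, the following problems are in $\NC$:
\begin{enumerate}
\item[(i)] evaluating a monotone circuit whose underlying graph is $K_h$-minor-free;
\item[(ii)] deciding the satisfiability of a Horn formula whose incidence graph is $K_h$-minor-free;
\item[(iii)] \textsc{Edge $k$-Core} on $K_h$-minor-free graphs, for every fixed budget $b$.
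\end{enumerate}
\end{corollary}
\begin{proof}
(i) Give each gate its own function as its rule, and give each input the corresponding constant rule. By induction along a topological order, the core is the set of gates with value~$1$.

(ii) Let a variable be supported when all clauses with this variable as their head are present. Let a clause be supported when some variable of its body is present. Deleting deficient vertices is then exactly forward chaining: a clause is deleted once its body is derived, and a variable is deleted once it is derived. The formula is satisfiable if and only if all clauses without a head are in the core.

(iii) Adding an edge increases the order of the largest clique minor by at most one. Apply Theorem~\ref{thm:main}, with $h+b$ in place of $h$, to all $n^{\Oh(b)}$ choices of added edges in parallel.
\end{proof}

\end{document}
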